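# A short proof of Byott's classification of the simple skew braces of order $p^pq$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p,q$ be primes with $q\mid (p^p-1)/(p-1)$. Byott proved that there are exactly two simple skew braces of order $p^pq$, and determined their additive, multiplicative and automorphism groups. We give a short proof of the whole theorem, based on a closed formula involving the trace of a finite field. It uses only elementary group theory and basic facts about finite fields. The same argument covers the orders $p^dq$, where $d$ is the order of $p$ modulo $q$ and $p^2\nmid d$.

## 1. Introduction

A *skew brace* [GV] is a set $B$ with two group structures, the *additive group* $(B,\cdot)$ and the *multiplicative group* $(B,\circ)$, such that
$$g\circ(hk)=(g\circ h)\,g^{-1}\,(g\circ k)\qquad(g,h,k\in B).\tag{1}$$
Juxtaposition and inverses refer to $(B,\cdot)$. An *ideal* is a subset that is a normal subgroup of both groups and is invariant under all maps $h\mapsto g^{-1}(g\circ h)$. A skew brace $B\ne1$ is *simple* if its only ideals are $1$ and $B$. Reversing the operation $\cdot$ gives the *opposite* skew brace $B^{\mathrm{op}}$ [KT].

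**Theorem 1** (Byott [B, Theorem 1.1]). *Let $p,q$ be primes such that $q$ divides $(p^p-1)/(p-1)$. Up to isomorphism there are exactly two simple skew braces of order $p^pq$, and they are mutually opposite. For each of them:*

- *the additive group is $C_p^{\,p}\rtimes C_q$, with nontrivial action;*
- *the multiplicative group is $C_q\rtimes P$, where $P$ has order $p^p$ and acts via an automorphism of order $p$;*
- *the group of skew brace automorphisms is cyclic of order $p$.*

**Previous work.** The two examples of order $12$ were found by computer [KSV]. Byott's family has since been studied in [CDDFT] and used to build further simple skew braces in [D]. The only earlier proof of Theorem 1 that I know is Byott's, which calculates with pairs of block matrices in the holomorph of the additive group.

**What is new.** The main contribution is a simpler proof of Theorem 1, which uses no holomorphs, matrices or presentations.

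- *Existence.* Byott constructs a regular subgroup through generators, relations and a normal form. We use the single formula (4), from which the axioms can be read off.
- *Automorphisms, and non-isomorphism with the opposite.* Each takes a section of calculation in [B] and a few lines here.
- *Uniqueness.* Byott sorts the freely acting subgroups of order $q$ in the holomorph into three types and computes the elements normalising them. We replace this by the fact that the additive group has no automorphism of order $pq$.

The extension to other orders in Section 6 also appears to be new.

**Ideas taken from elsewhere.** As in [B], we identify the two groups through their Sylow subgroups, and we use the field of order $p^p$ with its Frobenius map. Working with the two homomorphisms $\lambda,\rho$ below is a known technique, originating in Hopf–Galois theory; see [BC], [T] and [BEJP]. Formula (5) is a twisted form of the exact factorisation construction [SV, Theorem 2.3]. In a normal basis, our group $P$ is an instance of the wreath product kernels of [D]. No result from these papers is used in the proofs.

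## 2. Two actions

For a skew brace $B$, put
$$\lambda_g(h)=g^{-1}(g\circ h),\qquad \rho_g(h)=(g\circ h)g^{-1}.$$
By (1), these maps are automorphisms of $(B,\cdot)$. Since
$$g\circ(h\circ k)=g\,\lambda_g\big(h\,\lambda_h(k)\big)=(g\circ h)\,\lambda_g\lambda_h(k),$$
the map $\lambda:(B,\circ)\to\operatorname{Aut}(B,\cdot)$ is a homomorphism. Passing to $B^{\mathrm{op}}$ interchanges $\lambda$ and $\rho$, so $\rho$ is a homomorphism too. By definition,
$$\rho_g(h)=g\,\lambda_g(h)\,g^{-1}.\tag{2}$$
Hence $B$ and $B^{\mathrm{op}}$ have the same ideals. They also have the same automorphisms, the same multiplicative group, and isomorphic additive groups.

If $B$ is finite, a normal Sylow subgroup of $(B,\cdot)$ is characteristic. It is therefore $\lambda$-invariant and closed under $g\circ h=g\lambda_g(h)$. So it is a Sylow subgroup of $(B,\circ)$, and it is an ideal if it is normal there. This proves:

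> $(\ast)$ In a simple skew brace of order $p^pq$, the two groups cannot both have a normal Sylow $p$-subgroup, and cannot both have a normal Sylow $q$-subgroup.

## 3. The group $N$

Fix $p,q$ as in Theorem 1. The order of $p$ modulo $q$ divides $p$. It is not $1$, since $p\equiv1$ would give $0\equiv1+p+\dots+p^{p-1}\equiv p\equiv 1\pmod q$. Therefore
$$p^p\text{ is the least power of }p\text{ that exceeds }1\text{ and is congruent to }1\text{ modulo }q.\tag{3}$$

Let $K$ be the field of order $p^p$, let $\sigma$ be its Frobenius automorphism, and let $T:K\to\mathbb F_p$ be the trace. As $\sigma$ has order $p$, the power $\sigma^j$ makes sense for $j\in\mathbb F_p$. Recall that $T\sigma=T$, and that every additive map $K\to\mathbb F_p$ is $x\mapsto T(cx)$ for a unique $c\in K$.

Let $\mu\le K^\times$ be the subgroup of order $q$. Its additive span is a subfield, which equals $K$ by (3). In particular, $\langle\sigma\rangle$ acts faithfully on $\mu$. Define
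$$N=K\rtimes\mu,\qquad (x,a)(y,b)=(x+ay,\,ab),$$
with Sylow subgroups $V=\{(x,1):x\in K\}$ and $Q=\{(0,a):a\in\mu\}$.

Conjugation by $(x,a)$ acts on $V$ as multiplication by $a$. So $V$ is its own centraliser, and $Z(N)=1$. Since $\mu$ spans $K$, a normal subgroup of $N$ meets $V$ in a $K$-subspace. It therefore either contains $V$ or meets $V$ trivially. In the second case it centralises $V$ and is trivial. Thus *the normal subgroups of $N$ are $1$, $V$ and $N$.*

The automorphisms
$$m_c(x,a)=(cx,a)\quad(c\in K^\times),\qquad \sigma(x,a)=(\sigma(x),\sigma(a))$$
of $N$ satisfy $\sigma m_c\sigma^{-1}=m_{\sigma(c)}$. They generate a group $\Gamma=K^\times\rtimes\langle\sigma\rangle$, in which $\langle\sigma\rangle$ is a Sylow $p$-subgroup.

**Lemma 2.** *A group of order $p^pq$ with a non-normal Sylow $q$-subgroup $\langle g\rangle$ is isomorphic to $N$.*

*Proof.* By (3) and Sylow's theorem, there are $p^p$ Sylow $q$-subgroups. They contain $p^p(q-1)$ elements of order $q$. Only $p^p$ elements remain, so there is a unique Sylow $p$-subgroup $S$.

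Having $p^p$ conjugates, $\langle g\rangle$ is its own normaliser, so $g$ commutes with no nontrivial element of $S$. A subgroup of $S$ normalised by $g$ therefore has order $\equiv1\pmod q$, and is $1$ or $S$ by (3). Applied to $\{z\in Z(S):z^p=1\}$, this shows that $S$ is elementary abelian.

So $S$ is a simple $\mathbb F_p[X]$-module, with $X$ acting as conjugation by $g$. It is thus isomorphic to a field $\mathbb F_p[X]/(f)$ of order $p^p$. This identifies $S$ with $K$ so that $g$ acts as multiplication by a generator of $\mu$. ∎

**Lemma 3.**

(a) *Every automorphism of $N$ that preserves $Q$ lies in $\Gamma$.*

(b) *No automorphism of $N$ of order $q$ commutes with one of order $p$.*

*Proof.* (a) Such an automorphism also preserves $V$. So it has the form $(x,a)\mapsto(f(x),s(a))$, where $f$ is an additive bijection and $f(ax)=s(a)f(x)$. After composing with some $m_c$, we may assume $f(1)=1$. Then $s=f|_\mu$, so $f(ax)=f(a)f(x)$ for all $a\in\mu$ and $x\in K$. By additivity this holds for all $a\in K$. Hence $f$ is a field automorphism, that is, a power of $\sigma$.

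(b) Suppose that $\alpha$ of order $q$ commutes with $\beta$ of order $p$. The number of Sylow $q$-subgroups of $N$ is prime to $q$, so $\alpha$ preserves one of them. After conjugating $\alpha$ and $\beta$, we may assume it is $Q$. Then $\alpha\in\Gamma$ by (a). As $q\nmid|\Gamma:K^\times|$, we have $\alpha=m_c$ for a generator $c$ of $\mu$.

The fixed subgroup of $m_c$ is $Q$. So $\beta$ preserves $Q$, and $\beta=m_e\sigma^j$ for some $e,j$ by (a). Now $m_c=\beta m_c\beta^{-1}=m_{\sigma^j(c)}$ forces $\sigma^j=1$. Thus $\beta=m_e$ has order prime to $p$, a contradiction. ∎

## 4. The example

For any function $t:K\to\mathbb F_p$, define an operation on $N$ by
$$(x,a)\circ_t(y,b)=\big(x+\sigma^{t(x)}(y),\ a\,\sigma^{t(x)}(b)\big).\tag{4}$$
In terms of the product of $N$, this reads
$$(x,a)\circ_t h=(x,1)\cdot\sigma^{t(x)}(h)\cdot(0,a)\qquad(h\in N).\tag{5}$$
In this section we take $t$ to be the trace. Write $\circ=\circ_T$ and $E=(N,\cdot,\circ)$.

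**$E$ is a skew brace.** Since $T(x+\sigma^j(y))=T(x)+T(y)$ for every $j$, both bracketings of $(x,a)\circ(y,b)\circ(z,c)$ equal
$$\big(x+\sigma^{T(x)}(y)+\sigma^{T(x)+T(y)}(z),\ \ a\,\sigma^{T(x)}(b)\,\sigma^{T(x)+T(y)}(c)\big).$$
The element $(0,1)$ is an identity, and left multiplications are bijective by (5). So $(N,\circ)$ is a group.

Any map $F(h)=u\,\theta(h)\,v$, with $u,v\in N$ and $\theta\in\operatorname{Aut}(N)$, satisfies $F(hk)=F(h)(uv)^{-1}F(k)$. Since $(x,1)(0,a)=(x,a)$, formula (5) gives (1).

**Its two groups.** The additive group is $N\cong C_p^{\,p}\rtimes C_q$. By (4), $P=(V,\circ)$ is a subgroup of $(N,\circ)$, and $(x,a)\mapsto(x,1)$ is a homomorphism onto $P$ with kernel $Q$. So $(N,\circ)=Q\rtimes P$. Moreover,
$$(x,1)\circ(0,b)=(0,\sigma^{T(x)}(b))\circ(x,1).$$
As $T$ is surjective, $P$ acts on $Q$ through the whole group $\langle\sigma\rangle$ of order $p$.

**$E$ is simple.** An ideal is normal in $N$, so it is $1$, $V$ or $N$. But $V$ is not normal in $(N,\circ)$, because $P$ acts nontrivially on $Q$.

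**$E$ is not isomorphic to $E^{\mathrm{op}}$.** By (5), $g\circ h=hg$ for all $g\in Q$ and $h\in N$. An isomorphism $E\to E^{\mathrm{op}}$ would preserve $Q$, the only subgroup of order $q$ in $(N,\circ)$. It would therefore give $g\circ h=gh$ for the same $g,h$. Then $Q\le Z(N)=1$, which is false.

**The automorphism group of $E$ is $\langle\sigma\rangle$.** Every automorphism of $E$ preserves $Q$, so it lies in $\Gamma$ by Lemma 3(a). Since $T\sigma=T$, formula (4) shows that $\sigma$ is an automorphism of $E$. If $m_c$ is one, the second coordinate of (4) gives $T(cx)=T(x)$ for all $x$, so $c=1$.

Thus $E$ and $E^{\mathrm{op}}$ are non-isomorphic simple skew braces with all the properties listed in Theorem 1.

## 5. Uniqueness

Let $B$ be any simple skew brace of order $p^pq$. We show that $B$ or $B^{\mathrm{op}}$ is isomorphic to $E$.

**Step 1. $(B,\cdot)\cong N$, and $(B,\circ)$ has a normal subgroup $R$ of order $q$.**

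Suppose that $(B,\cdot)$ has a normal Sylow $q$-subgroup $S$. By $(\ast)$ and Lemma 2, $(B,\circ)\cong N$. Every nontrivial quotient of $N$ has order divisible by $q$, whereas $|\operatorname{Aut}(S)|=q-1$. So both actions $\lambda$ and $\rho$ of $(B,\circ)$ on $S$ are trivial. By (2), $S$ is central in $(B,\cdot)$. But then both groups have a normal Sylow $p$-subgroup, contrary to $(\ast)$.

Hence $(B,\cdot)\cong N$ by Lemma 2. Now $(\ast)$ shows that $(B,\circ)\not\cong N$, so Lemma 2 provides $R$.

**Step 2. After replacing $B$ by $B^{\mathrm{op}}$ if necessary,**
$$r\circ h=hr\qquad(r\in R,\ h\in B).\tag{6}$$

Since $p^p>q-1=|\operatorname{Aut}(R)|$, a Sylow $p$-subgroup of $(B,\circ)$ cannot act faithfully on $R$ by conjugation. So in $(B,\circ)$ some element $g$ of order $p$ centralises $R$. As $Z(N)=1$, equation (2) gives $\lambda_g\ne\rho_g$. Passing to the opposite if necessary, we may assume $\rho_g\ne1$. Then $\rho_g$ has order $p$ and centralises $\rho(R)$. Lemma 3(b) gives $\rho(R)=1$, which is (6).

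**Step 3. $B\cong(N,\cdot,\circ_t)$ for some function $t:K\to\mathbb F_p$.**

By (6), $R$ is also a subgroup of $(B,\cdot)$. By Sylow's theorem we can identify $(B,\cdot)$ with $N$ so that $R=Q$. For every $g\in B$, normality of $Q$ in $(B,\circ)$ and (6) give
$$g\,\lambda_g(Q)=g\circ Q=Q\circ g=gQ.$$
So $\lambda_g\in\Gamma$ by Lemma 3(a).

By Section 2, $V$ is a subgroup of $(B,\circ)$. Hence $\lambda(V)$ is a $p$-subgroup of $\Gamma$, and $\gamma\lambda(V)\gamma^{-1}\le\langle\sigma\rangle$ for some $\gamma\in\Gamma$. Changing our identification by $\gamma$ preserves $Q$ and $V$ and replaces $\lambda(V)$ by this conjugate. We may therefore assume that $\lambda_{(x,1)}=\sigma^{t(x)}$ for a function $t:K\to\mathbb F_p$.

By (6), $(x,a)=(0,a)\circ(x,1)$. Using (6) again,
$$(x,a)\circ h=\big((x,1)\circ h\big)\cdot(0,a)=(x,1)\cdot\sigma^{t(x)}(h)\cdot(0,a).$$
This is (5).

**Step 4. After rescaling, $t$ is the trace.**

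Identify $V$ with $K$, so that $x\circ y=x+\sigma^{t(x)}(y)$. Since $\lambda$ is a homomorphism, so is $t:(K,\circ)\to\mathbb F_p$:
$$t\big(x+\sigma^{t(x)}(y)\big)=t(x)+t(y).\tag{7}$$
Also $t\neq0$, since otherwise $(B,\circ)$ would be abelian by (4), contrary to $(\ast)$.

So $W=\ker t$ is a normal subgroup of index $p$ in $(K,\circ)$. Since $w\circ y=w+y$ for $w\in W$, it is also a subgroup of $(K,+)$. Choose $u$ with $t(u)=1$. Then
$$u+\sigma(W)=u\circ W=W\circ u=u+W,$$
so $\sigma(W)=W$. Having order $p$, the map $\sigma$ acts trivially on the additive group $K/W$ of order $p$. Thus for each $y\in K$ there is $w\in W$ with $\sigma(y)=w+y=w\circ y$. It follows that $t\sigma=t$.

Now (7) says that $t$ is additive, so $t(x)=T(cx)$ for some $c\in K^\times$. For all $x$,
$$T(cx)=t(\sigma^{-1}(x))=T(c\,\sigma^{-1}(x))=T(\sigma(c)\,x),$$
and hence $\sigma(c)=c$. By (4),
$$m_c\big((x,a)\circ_t(y,b)\big)=\big(cx+\sigma^{T(cx)}(cy),\ a\,\sigma^{T(cx)}(b)\big)=m_c(x,a)\circ_T m_c(y,b).$$
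So $m_c$ is an isomorphism from $B$ to $E$. This completes the proof of Theorem 1. ∎

## 6. Other orders

The hypothesis on $p$ and $q$ entered mainly through (3), so the proof gives more.

**Theorem 4.** *Let $p\ne q$ be primes, and let $d$ be the order of $p$ modulo $q$.*

(a) *If $p$ divides $d$ exactly once, there are exactly two simple skew braces of order $p^dq$ up to isomorphism. They are mutually opposite, and their automorphism groups are cyclic of order $d$.*

(b) *If $p\nmid d$, there is no simple skew brace of order $p^dq$.*

*Proof.* Replace $p^p$ by $p^d$ throughout, so that (3) holds by definition. Let $\varphi$ be the Frobenius automorphism of $K=\mathbb F_{p^d}$, and let $T$ be the trace to $\mathbb F_p$. Put $\Gamma=K^\times\rtimes\langle\varphi\rangle$. Statement $(\ast)$, Lemmas 2 and 3, and Steps 1 and 2 hold with the same proofs, reading $\varphi$ for $\sigma$. In Lemma 3(b) we have $q\nmid|\Gamma:K^\times|=d$ because $d\mid q-1$.

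(a) Put $\sigma=\varphi^{d/p}$. Then $\sigma$ has order $p$, satisfies $T\sigma=T$, and generates a Sylow $p$-subgroup of $\Gamma$. Section 4 and Steps 3 and 4 now apply, with additive group $C_p^{\,d}\rtimes C_q$. The only other change is in the automorphism group. By (4), $\varphi$ is an automorphism of $E$, while $m_c$ is one only for $c=1$. So that group is $\langle\varphi\rangle$.

(b) Here $p\nmid|\Gamma|$, so in Step 3 we get $\lambda(V)=1$ and $(x,a)\circ(y,b)=(x+y,ab)$. Then $(B,\circ)$ is abelian, contrary to $(\ast)$. ∎

For example, there are exactly two simple skew braces of each of the orders $3^6\cdot7$ and $2^{10}\cdot11$.
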